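\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\diag}{\operatorname{diag}}

\title[Dispersive tri-hamiltonian structures]{Dispersive deformations of tri-hamiltonian Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all local Hamiltonian structures of the hierarchy of a semisimple Poisson pencil with non-zero central invariants: they correspond to the functions of the recursion operator that give a local operator already in the dispersionless limit. The Dubrovin--Zhang hierarchy of a semisimple Frobenius manifold with indecomposable Stokes matrix has exactly three such structures if the square of the grading operator is $1/4$, and exactly two otherwise. We also classify the deformations of the three brackets of a tri-hamiltonian Frobenius manifold with spectrum $\pm\mu$, $\mu^2\neq1$. They depend on $n$ functions of one variable if $\mu^2=1/4$, and are all trivial otherwise.
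\end{abstract}
\maketitle

\section*{Introduction}
The flat metric and the intersection form of a Frobenius manifold define two compatible Poisson brackets of hydrodynamic type (\cite{Dub2D}). In the semisimple case they are an example of a \emph{semisimple pencil}, that is, a compatible pair whose contravariant metrics are $\diag(H_i^{-2})$ and $\diag(u_iH_i^{-2})$ in suitable coordinates $u_1,\dots,u_n$. Let $\varphi(\lambda)$ be a function holomorphic near each $u_i$; its $n$ germs need not be related. We denote by $P^\varphi$ the Dubrovin--Novikov operator of the metric
$$
\diag\big(\varphi(u_i)H_i^{-2}\big).
$$
It is linear in $\varphi$, and the pencil is $(P^1,P^\lambda)$.

A \emph{deformation} of a family of compatible operators is a family of compatible local Poisson operators obtained by adding terms with more derivatives. For a semisimple pencil the deformations are completely understood. Up to Miura transformations they correspond to $n$ arbitrary functions $c_i(u_i)$, the \emph{central invariants} (\cite{LZ}, \cite{DLZ}, \cite{CPS}). The Dubrovin--Zhang hierarchy, which governs the theory of a Frobenius manifold in all genera, is the case $c_i=1/24$ (\cite{DZ}, \cite{LWZ}).

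Pavlov and Tsarev (\cite{PT}) found that there is a third compatible bracket, namely $P^{\lambda^2}$, when the grading operator $\hat\mu$ of the Frobenius manifold satisfies
\begin{equation}\label{tri}
\hat\mu^2=\mu^2\cdot 1 .
\end{equation}
Romano (\cite{Rom}) called these manifolds \emph{tri-hamiltonian}, described those of dimension four by the Painlev\'e VI$\mu$ equation, and asked what role the third bracket plays in higher genera. The evidence so far has come from special cases. A third local bracket is known for the Toda lattice and for dispersive water waves (\cite{Kup1}, \cite{Kup2}), for the Ablowitz--Ladik hierarchy (\cite{LLQZ}), and for a four-component generalization of it (\cite{ZZL}). For a single equation, on the other hand, Dubrovin's computation up to order $\epsilon^4$ (\cite{DubII}) leaves room for two brackets only.

The purpose of this paper is to settle the question. The answer is that dispersion selects one value of $\mu^2$.

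\begin{Thm}\label{T1}
Let $M$ be a semisimple Frobenius manifold satisfying \eqref{tri}.
\begin{itemize}
\item[(i)] If $\mu^2=1/4$, every deformation $(P_1,P_2)$ of $(P^1,P^\lambda)$ extends in exactly one way to a deformation of $(P^1,P^\lambda,P^{\lambda^2})$, by $P_3=P_2P_1^{-1}P_2$. Hence the Miura classes of deformations of the triple correspond to $n$ arbitrary functions of one variable.
\item[(ii)] If $\mu^2\neq 1/4,\,1$, every deformation of the triple is Miura trivial.
\end{itemize}
For $\mu^2=1$, statement (ii) holds for the deformations in which $P_3$ is preserved by the bi-hamiltonian flows of $(P_1,P_2)$.
\end{Thm}

We can in fact list all the Hamiltonian structures of the hierarchy, with no assumption on their form or on their compatibility.

\begin{Def}
The \emph{hierarchy} of a deformed pencil $(P_1,P_2)$ consists of the local vector fields of positive degree preserving $P_1$ and $P_2$; we call them \emph{flows}. We denote by $\mathcal H$ the space of all local bivectors preserved by the hierarchy.
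\end{Def}

Any local Poisson operator for which the flows are Hamiltonian belongs to $\mathcal H$.

\begin{Thm}\label{T2}
Let $M$ be a semisimple Frobenius manifold with indecomposable Stokes matrix. For its Dubrovin--Zhang hierarchy, and for any other deformation none of whose central invariants vanishes identically,
$$
\mathcal H=\begin{cases}\langle P_1,\;P_2,\;P_2P_1^{-1}P_2\rangle&\text{if }\hat\mu^2=1/4,\\ \langle P_1,\;P_2\rangle&\text{otherwise.}\end{cases}
$$
\end{Thm}

Both results follow from statements about arbitrary semisimple pencils. Let $R=P_2P_1^{-1}$ be the recursion operator and $R^0$ its dispersionless limit. We call $\varphi$ \emph{admissible} if the pseudo-differential operator $\varphi(R^0)P^1$ is a differential operator. This condition involves the undeformed pencil only.

\begin{Thm}\label{T3}
Let $(P_1,P_2)$ be a deformation of a semisimple pencil, and assume that no central invariant vanishes identically. Then
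$$
\mathcal H=\{\varphi(R)P_1:\ \varphi\text{ admissible}\}.
$$
The elements of $\mathcal H$ are pairwise compatible Poisson operators, and $\dim\mathcal H\le 2n$. A local bivector preserved by one generic flow already belongs to $\mathcal H$.
\end{Thm}

The first obstruction to admissibility is an explicit symmetric matrix. Let $\beta_{ij}=H_i^{-1}\partial_iH_j$ ($i\ne j$) be the rotation coefficients, set $\beta_{ii}=0$, and define
\begin{equation}\label{K}
B_{ki}=\tfrac12\delta_{ki}+(u_k-u_i)\beta_{ki},\qquad K_{ij}(\varphi)=\sum_{k=1}^nB_{ki}B_{kj}\,\varphi[u_i,u_j,u_k],
\end{equation}
where the square bracket is the second divided difference. The off-diagonal entries of $K(\varphi)$ are the curvature of the metric of $P^\varphi$. The diagonal entries impose nothing on hydrodynamic brackets, but they obstruct dispersion. We call a triple of Poisson operators $(P^1,P^\lambda,P^\varphi)$ \emph{regular} if, for each $i$, neither $\varphi''(u_i)$ nor $3\varphi''(u_i)+8K_{ii}(\varphi)$ vanishes identically.

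\begin{Thm}\label{T4}
In every deformation $(P_1,P_2,P_3)$ of a regular triple, $P_3$ is determined by $(P_1,P_2)$ and is preserved by their hierarchy, and
$$
c_i\,K_{ii}(\varphi)=0,\qquad i=1,\dots,n .
$$
If $\varphi$ is admissible, every deformation of the pencil extends to the triple. If it is not, no deformation with all $c_i\not\equiv0$ extends.
\end{Thm}

Several of our tools are classical. We expand around constant solutions in the symbolic representation of \cite{GD}, and use the absence of resonances as in \cite{ZS}, \cite{MN}. The nonlocal tails of higher Hamiltonian operators were studied in \cite{MalN}. That invariant bivectors are automatically compatible was proved in \cite{KKV} for equations of finite order with nondegenerate symbol; we need a version which allows zero dispersion, and prove it differently.

Section 1 collects facts on semisimple pencils and their conserved quantities. Section 2 contains the proofs of Theorems \ref{T3} and \ref{T4}. In Section 3 we deduce Theorems \ref{T1} and \ref{T2}, and apply them to Hurwitz spaces, to Painlev\'e VI and to the Drinfeld--Sokolov hierarchies.

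\section{Preliminaries}
\subsection{Semisimple pencils}
We work with holomorphic functions on a product $D_1\times\dots\times D_n$ of disjoint discs, which we shrink when necessary. Functions $\varphi$ are defined on $D=\bigcup D_i$. We write $\partial_i=\partial/\partial u_i$ and $U=\diag(u_1,\dots,u_n)$, and $\partial$ is the total $x$-derivative.

Differential polynomials and operators are graded by $\deg u_i^{(s)}=s$, $\deg\partial=1$. Local functionals, vector fields and bivectors are formal sums of homogeneous terms. The degree keeps track of the dispersion parameter, which we omit.

Let $I$ be the ideal generated by the $u_i^{(s)}$, $s\ge1$. The \emph{symbol} $\sigma(A)$ of an operator is obtained by reducing its coefficients modulo $I$ and replacing $\partial$ by $p$. More generally, a class in $I^m/I^{m+1}$ is represented by polynomials $\hat f_{l_1\dots l_m}(k_1,\dots,k_m)$, with coefficients depending on $u$. The monomial $u_{l_1}^{(s_1)}\cdots u_{l_m}^{(s_m)}$ corresponds to $k_1^{s_1}\cdots k_m^{s_m}$, symmetrized in the pairs $(l_a,k_a)$. In this representation $\partial$ is multiplication by $\sum k_a$.

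We use two known results.\footnote{They are usually stated for smooth functions; the proofs hold equally for holomorphic functions on a polydisc.}
\begin{itemize}
\item[(A)] (\cite{Get}, \cite{DMS}, \cite{DZ}) A Poisson operator whose lowest term is of hydrodynamic type, with nondegenerate metric, is reduced to $\delta^{ab}\partial$ by a Miura transformation. The vector fields of positive degree preserving it are Hamiltonian.
\item[(B)] (\cite{LZ}, \cite{DLZ}, \cite{CPS}) For a deformation $(P_1,P_2)$ of a semisimple pencil, the roots of $\det(\sigma(P_2)-\lambda\sigma(P_1))$ have the form
\begin{equation}\label{roots}
\lambda_i(u,p)=u_i+3H_i^{-2}c_i(u_i)p^2+O(p^3).
\end{equation}
Two deformations are Miura equivalent if and only if they have the same $c_i$, and every choice of the $c_i$ occurs.
\end{itemize}

Let $h(u)$ be a function and $\psi_i=H_i^{-1}\partial_ih$. The covariant Hessian of $h$ is diagonal when
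\begin{equation}\label{off}
\partial_j\psi_i=\beta_{ij}\psi_j,\qquad i\neq j .
\end{equation}
In this case $P^\varphi\delta h$ is the diagonal vector field with components $H_i^{-1}w_i^\varphi\,u_{i,x}$, where
\begin{equation}\label{w}
w_i^\varphi=\varphi(u_i)\partial_i\psi_i+\tfrac12\varphi'(u_i)\psi_i+\sum_k\varphi(u_k)\beta_{ki}\psi_k .
\end{equation}
We write $w$ for $w^1$. If $P^\varphi$ is Poisson, then $\partial_jw_i^\varphi=\beta_{ji}w_j^\varphi$ for $i\ne j$. All the diagonal fields with this property commute, and they conserve $\int h$ for every solution of \eqref{off} (\cite{Ts}).

Let now $\lambda$ be a number outside $D$. The flat coordinates of $\lambda P^1-P^\lambda$ are the solutions of \eqref{off} which also satisfy
\begin{equation}\label{Lax}
w=(\lambda-U)^{-1}B^t\psi .
\end{equation}
This is the Lax pair of \cite{Fer}. It has one solution for each value of $\psi$ at a given point. We denote by $\mathcal C$ the linear span of these flat coordinates, for all $\lambda\notin D$.

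\subsection{Conserved quantities}
\begin{Lemma}\label{jets}
\begin{itemize}
\item[(i)] At a given point, finitely many of the derivatives $\partial_i^N\psi_i$, $N\geq0$, can be given arbitrary values by a choice of $h\in\mathcal C$.
\item[(ii)] A differential operator annihilating $\delta h$ for all $h\in\mathcal C$ is zero.
\item[(iii)] A homogeneous vector field $Z$ of positive degree which conserves $\int h$ for all $h\in\mathcal C$ has the form $Z^i=v_i(u)u_{i,x}$. In particular it vanishes if its degree is at least $2$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \eqref{off} and \eqref{Lax}, $\partial_i^N\psi_i$ is a linear function of $\psi$ with coefficients rational in $\lambda$. For $N\ge1$ its only pole is at $\lambda=u_i$, with leading term
$$
\tfrac32\cdot\tfrac52\cdots(N-\tfrac12)\,(B^t\psi)_i\,(\lambda-u_i)^{-N}.
$$
The linear form $(B^t\psi)_i$ is not zero, as $B_{ii}=1/2$. Hence no linear relation among these derivatives holds for all $\lambda$ and $\psi$, which is (i).

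By \eqref{off}, a mixed derivative of $h$ is a combination of pure derivatives of lower order. So the only term of order $N+1$ in $\partial^N(\partial_ih)$ is $u_{i,x}^N\,\partial_i^{N+1}h$, and (ii) follows from (i).

For (iii), let $N\geq1$ be the highest order of a derivative occurring in $Z$. The variational derivative of $\int\sum_i\partial_ih\,Z^i$ with respect to $u_k$ vanishes. The coefficient of $\partial_i^{N+1}h$ in it is
$$
(-u_{i,x})^N\frac{\partial Z^i}{\partial u_k^{(N)}}+\delta_{N1}\delta_{ik}Z^i .
$$
This must be zero, so $N=1$ and $Z^i=v_iu_{i,x}$.
\end{proof}

Fix a deformation $(P_1,P_2)$ and put $P_\lambda=\lambda P_1-P_2$. The Casimirs of a nondegenerate hydrodynamic operator have degree zero, so a Casimir of $P_\lambda$ is determined by its term of degree zero. By (A), each flat coordinate does extend to a Casimir. By linearity we obtain, for each $h\in\mathcal C$, a functional $\hat h=\int h+\dots$, and $P_1\delta\hat h$ is a flow.

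A flow $Y$ maps Casimirs of $P_\lambda$ to Casimirs and raises their degree. Therefore $Y(\hat h)=0$. By Lemma \ref{jets}(iii), the lowest term of a non-zero flow has the form $v_iu_{i,x}$. In particular \emph{a flow is determined by its term of degree one}. We call $Y$ \emph{generic} if
$$
v_i\neq v_j\quad(i\ne j),\qquad\partial_iv_i\neq0 .
$$
Generic flows exist by \eqref{w} and Lemma \ref{jets}(i).

\begin{Lemma}\label{inj}
Let $X_1,\dots,X_r$ be commuting diagonal vector fields of hydrodynamic type, and let $v_i(u)\in\mathbb C^r$ be the vector of their $i$-th velocities. Let $\Theta$ be a homogeneous polynomial of degree $s\geq1$ in $r$ variables such that
$$
\Theta(\partial_iv_i)\not\equiv0\quad\text{for all }i,\qquad\Theta(v_i-v_j)\not\equiv0\quad\text{for all }i\neq j .
$$
Then $\Theta(X_1,\dots,X_r)$ is injective on the local functionals of any degree $e\geq2$. If $s=1$, the same holds for $e=1$.
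\end{Lemma}
\begin{proof}
Let $\int f$ be in the kernel, with $e\geq 2$. We first restrict to a generic line on which only $u=u_i$ varies. The vector fields restrict to equations $u_t=v(u)u_x$. Take $u$ as the independent variable and put $y=1/u_x$, $y_N=d^Ny/du^N$. Then $y_t=-v'(u)$, and $f\,dx=F\,du$. Here $F$ is a Laurent polynomial in $y$ and a polynomial in $y_1,y_2,\dots$, homogeneous of degree $1-e$ in all these variables together.

Suppose that $F$ is not a total derivative, and let $F_0y^{-\rho}$ be its term with the highest pole in $y$. Then $\rho=e-1+\deg F_0\geq1$. If $F_0=y_1G$, then $\rho\geq2$, and we can lower $\rho$ by subtracting a multiple of $d(Gy^{1-\rho})/du$. So we may assume that $y_1$ does not divide $F_0$. The leading term of $\Theta F$ is
$$
\rho(\rho+1)\cdots(\rho+s-1)\,\Theta(\partial_iv_i)\,F_0\,y^{-\rho-s}.
$$
But the total derivative of an expression of negative degree has a leading term divisible by $y_1$. This is a contradiction. Hence $\int f$ vanishes on all these lines.

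Suppose now that $\int f\neq0$, and choose the density $f\in I^m$ with $m$ maximal. Then some $\hat f_{l_1\dots l_m}$ is not divisible by $\sum k_a$. By the first part, the indices $l_a$ are not all equal. The corresponding component of $\Theta f$ is
$$
\Theta\Big(\sum_av_{l_a}k_a\Big)\,\hat f_{l_1\dots l_m}.
$$
The first factor is not divisible by $\sum k_a$ either: set $k_a=-k_b=1$ for a pair with $l_a\ne l_b$, and the other variables equal to zero. So $\Theta f$ is not a total derivative, again a contradiction.

Finally, if $s=e=1$, a diagonal field maps $\int\sum a_iu_{i,x}$ to
$$
\int\sum_{i<j}(\partial_ja_i-\partial_ia_j)(v_j-v_i)u_{i,x}u_{j,x}.
$$
This vanishes only if $\sum a_idu_i$ is closed, and then the functional is zero.
\end{proof}

\begin{Prop}\label{compat}
Let $Q,Q'$ be local bivectors of positive degree preserved by a generic flow. Then the Schouten bracket $[Q,Q']$ vanishes. Moreover $Q$ is determined by its term of degree one.
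\end{Prop}
\begin{proof}
For $h_1,h_2\in\mathcal C$, the bracket $\{\hat h_1,\hat h_2\}_Q$ is conserved by the flow and has positive degree. Lemma \ref{inj}, applied to its lowest term, shows that it is zero. The same holds for $Q'$. Hence $[Q,Q']$, which is a sum of double brackets, vanishes on all triples $\hat h_1,\hat h_2,\hat h_3$.

The lowest term of $[Q,Q']$ has degree at least $2$. Its contraction with $\delta h_1,\delta h_2$ is zero by Lemma \ref{jets}(iii), so it is zero by Lemma \ref{jets}(ii). If $Q$ has no term of degree one, the same argument applies to $Q$ itself.
\end{proof}

\section{Hamiltonian structures of a dispersive hierarchy}
\subsection{Recursion operators}
Let $\mathcal E$ be the algebra of formal sums $\sum_{d\geq d_0}A_d$ of homogeneous pseudo-differential operators
$$
A_d=\sum_{s\geq0}a_{d,s}\,\partial^{\,d-s},
$$
where $a_{d,s}$ is an $n\times n$ matrix of differential polynomials of degree $s$. The symbol is a homomorphism from $\mathcal E$ to matrices of Laurent series in $p$. An element is invertible as soon as $a_{d_0,0}$ is. Thus $R=P_2P_1^{-1}$ belongs to $\mathcal E$, and its symbol has the eigenvalues \eqref{roots}.

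The coefficients of $(\lambda-R)^{-1}$ are rational in $\lambda$, with poles at the $u_i$. We define
\begin{equation}\label{calc}
\varphi(R)=\frac1{2\pi i}\oint\varphi(\lambda)(\lambda-R)^{-1}d\lambda,\qquad Q_\varphi=\varphi(R)P_1,
\end{equation}
where the contour consists of one circle around each $u_i$. For a polynomial $\varphi$ this has the usual meaning. The operator $Q_\varphi$ is skew-symmetric, since $(\lambda-R)^{-1}P_1=P_1P_\lambda^{-1}P_1$.

Let $Y$ be a flow and $\ell$ its linearization. It preserves $Q$ when $Y(Q)=\ell Q+Q\ell^*$. For $A=QP_1^{-1}$ this is equivalent to
\begin{equation}\label{rec}
Y(A)=[\ell,A].
\end{equation}
Equation \eqref{rec} holds for $R$, hence for its resolvent and for $\varphi(R)$. So every $Q_\varphi$ is preserved by the hierarchy. We now prove the converse.

\begin{Prop}\label{rigid}
Let $Y$ be a generic flow and let $A\in\mathcal E$ satisfy \eqref{rec}.
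\begin{itemize}
\item[(i)] There is a unique $\varphi$ such that $\sigma(A)=\sigma(\varphi(R))$.
\item[(ii)] If $\sigma(A)=0$ and no central invariant vanishes identically, then $A=0$.
\item[(iii)] Let $\sigma(A)=0$ and $A=A_0+A_1+\dots$. If $c_i\not\equiv0$ for a given $i$, then $(A_0)_{ii}\in I^3$, and $(A_0)_{ij}\in I^2$ for $j\neq i$.
\end{itemize}
\end{Prop}
\begin{proof}
The matrix $\Omega=\sigma(\ell)=\diag(v_i)\,p+O(p^2)$ has distinct eigenvalues $\omega_i(u,p)$. Choose $G(u,p)=1+O(p)$ with $G^{-1}\Omega G=\diag(\omega_i)$, regard $G$ as a differential operator, and put
$$
\tilde A=G^{-1}AG,\qquad\tilde\ell=G^{-1}\ell G-G^{-1}Y(G).
$$
Then $Y(\tilde A)=[\tilde\ell,\tilde A]$ and $\sigma(\tilde\ell)=\diag(\omega_i)$. Reducing modulo $I$, we find that $\sigma(\tilde A)$ is diagonal, with entries $a_i(u,p)$.

Next we collect, in the $i$-th diagonal entry of the equation, the terms whose coefficient has degree one. The corrections to $\tilde A$ and $\tilde\ell$ enter only through commutators with diagonal symbols, so they do not contribute. The coefficient of $u_{j,x}$ gives
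\begin{equation}\label{transport}
(\partial_p\omega_i-v_j)\,\partial_ja_i=\partial_j\omega_i\;\partial_pa_i,\qquad j=1,\dots,n .
\end{equation}
(This is the equation of a quantity carried by a linear wave on a slowly varying background; compare \cite{El}.)

Let $a_i=b(u)p^d+\dots$ be a non-zero solution. For $j=i$, the left side of \eqref{transport} is $O(p^{d+1})$ and the right side is $d\,b\,\partial_iv_i\,p^d+\dots$. Hence $d=0$. For $j\neq i$, the constant term gives $(v_i-v_j)\partial_jb=0$. So $b=\varphi(u_i)$ for a function $\varphi$ on $D_i$. Taking $A=R$ shows that $\lambda_i$ solves \eqref{transport}, and therefore so does $a_i-\varphi(\lambda_i)$. This solution is $O(p)$, so it is zero. This proves (i).

If $\omega_i$ is linear in $p$, then \eqref{transport} with $a_i=\lambda_i$, $j=i$ gives $\partial_p\lambda_i=0$. Thus
\begin{equation}\label{disp}
c_i\not\equiv0\quad\Longrightarrow\quad\partial_p^2\omega_i\not\equiv0 .
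\end{equation}

\emph{Claim.} Let $i\neq j$, or $i=j$ and $c_i\not\equiv0$. Suppose that, for some $m\geq1$, a scalar operator $a$ with coefficients in $I^m$ satisfies
$$
Y(a)\equiv\omega_i(u,\partial)\,a-a\,\omega_j(u,\partial)\mod I^{m+1}.
$$
Then $a\in I^{m+1}$.

Indeed, the class of $a$ is represented by series $\hat a_{l_1\dots l_m}(k_1,\dots,k_m;p)$. They lie in the integral domain of Laurent series in $p$ whose coefficients are power series in the $k_a/p$. Modulo $I^{m+1}$, the field $Y$ acts as the sum of the matrices $\Omega(k_a)$, each applied to the index $l_a$. After transforming each index $l_a$ by $G(k_a)$, the equation says that every component is annihilated by
$$
\sum_a\omega_{l_a}(k_a)+\omega_j(p)-\omega_i\Big(p+\sum_ak_a\Big).
$$
For $i\neq j$, the coefficient of $p$ in this series is $v_j-v_i\neq0$. For $i=j$, its mixed derivative in $p$ and $k_1$ is $-\partial_p^2\omega_i$, which is non-zero by \eqref{disp}. The claim follows.

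Under the assumptions of (ii), the claim shows by induction that $\tilde A\in I^m$ for all $m$. So $A=0$.

In (iii), the claim with $m=1$ shows that $\tilde A_{ii}$ and all the off-diagonal entries of $\tilde A$ lie in $I^2$. The off-diagonal entries of $\tilde\ell$ lie in $I$. Hence $Y(\tilde A_{ii})\equiv[\omega_i,\tilde A_{ii}]$ modulo $I^3$, and the claim with $m=2$ gives $\tilde A_{ii}\in I^3$. Since $A$ and $\tilde A$ have the same term of degree zero, (iii) is proved.
\end{proof}

\subsection{Locality}
We denote by $Q_\varphi^0=\varphi(R^0)P^1$ the lowest term of $Q_\varphi$.

\begin{Prop}\label{local}
For any deformation of the pencil, $Q_\varphi$ is a differential operator if and only if $\varphi$ is admissible. The coefficient of $\partial^{-1}$ in $(Q^0_\varphi)_{ij}$ is
\begin{equation}\label{coef}
-K_{ij}(\varphi)\,\frac{u_{i,x}u_{j,x}}{H_iH_j}.
\end{equation}
In particular $K(\varphi)=0$ for admissible $\varphi$.
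\end{Prop}
\begin{proof}
Fix the contour in \eqref{calc}, and let $u$ vary in a smaller polydisc inside it. For $\lambda$ on the contour, (A) provides Miura coordinates $C^1,\dots,C^n$ in which $P_\lambda$ becomes $\delta^{ab}\partial$. If $\ell_a$ is the linearization of $C^a$, then $P_\lambda^{-1}=\sum_a\ell_a^*\partial^{-1}\ell_a$. Therefore
$$
P_1P_\lambda^{-1}P_1=-\sum_aE_a\partial^{-1}E_a^*,\qquad E_a=P_1\ell_a^* .
$$
The operator $E_a$ is the sum of an operator divisible by $\partial$ on the right and of the flow $X_a=E_a(1)=P_1\delta\!\int C^a$. So the negative part of $Q_\varphi$ is
\begin{equation}\label{tail}
(Q_\varphi)_-=-\frac1{2\pi i}\oint\varphi(\lambda)\sum_aX_a(\lambda)\,\partial^{-1}X_a(\lambda)^t\,d\lambda .
\end{equation}
The homogeneous terms of $\delta\!\int C^a$ are obtained recursively from $P_\lambda\delta\!\int C^a=0$ by inverting $\partial$. Hence $X_a$ can be taken locally holomorphic in $\lambda$. The sum $\sum X_a\otimes X_a$ does not depend on the choice of orthonormal flat coordinates, so it is single valued.

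Consider the kernel of \eqref{tail},
$$
\mathcal T(\mathbf u,\mathbf u')=\frac1{2\pi i}\oint\varphi(\lambda)\sum_aX_a(\mathbf u,\lambda)\otimes X_a(\mathbf u',\lambda)\,d\lambda .
$$
It is a symmetric function of two independent jets. Let $\mathcal T^{d,d'}$ be its term of degree $d$ in $\mathbf u$ and $d'$ in $\mathbf u'$. Then
$$
\mathcal T^{1,1}_{ij}=T_{ij}(u,u')\,\frac{u_{i,x}\,u'_{j,x}}{H_i(u)H_j(u')},\qquad T=\frac1{2\pi i}\oint\varphi(\lambda)\sum_aw^a(u,\lambda)\,w^a(u',\lambda)^t\,d\lambda,
$$
where $w^a$ is given by \eqref{Lax} in terms of the lowest term of $C^a$.

If $Q_\varphi$ is differential, so is its lowest term, and $\varphi$ is admissible. Conversely, let $\varphi$ be admissible. Since $f\partial^{-1}g=\sum_s(-1)^sf\,(\partial^sg)\,\partial^{-1-s}$, the kernel $\mathcal T^{1,1}$, evaluated at two points $x,x'$ of any curve $u(x)$, has zero Taylor series at $x'=x$. Taking straight lines, we get $T\equiv0$.

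Now fix $\mathbf u'$, $d'$ and the index of the second factor. As a function of $\mathbf u$, the sum $\sum_d\mathcal T^{d,d'}$ is an integral of flows, hence a flow. It is determined by its term $\mathcal T^{1,d'}$ of degree one. For $d'=1$ this gives $\mathcal T^{d,1}=0$ for all $d$. By symmetry $\mathcal T^{1,d'}=0$ for all $d'$, and therefore $\mathcal T=0$. Thus $Q_\varphi$ is differential.

Finally, orthonormality of the flat coordinates means $\sum_a\psi^a(\psi^a)^t=(\lambda-U)^{-1}$. By \eqref{Lax},
$$
T(u,u)=\frac1{2\pi i}\oint\varphi(\lambda)\,(\lambda-U)^{-1}B^t(\lambda-U)^{-1}B(\lambda-U)^{-1}d\lambda=K(\varphi),
$$
which gives \eqref{coef}.
\end{proof}

Written out, with $\varphi_i=\varphi(u_i)$, the entries of $K$ are
\begin{align}
K_{ii}&=\tfrac18\varphi_i''+\sum_k\beta_{ki}^2\big(\varphi_k-\varphi_i-(u_k-u_i)\varphi_i'\big),\label{Kii}\\
K_{ij}&=\varphi_i\partial_i\beta_{ij}+\varphi_j\partial_j\beta_{ji}+\tfrac12\varphi_i'\beta_{ij}+\tfrac12\varphi_j'\beta_{ji}+\sum_k\varphi_k\beta_{ki}\beta_{kj}\qquad(i\neq j).\label{Kij}
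\end{align}
The right side of \eqref{Kij} is the Lam\'e expression for the curvature (\cite{Fer}). To check \eqref{Kij}, note that both sides vanish for $\varphi=1$ and $\varphi=\lambda$, and that they agree when $\varphi_i=\varphi_j=0$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q$ be a local bivector preserved by a generic flow. By Proposition \ref{rigid}(i) there is $\varphi$ such that $QP_1^{-1}-\varphi(R)$ has zero symbol. By (ii), $Q=Q_\varphi$. By Proposition \ref{local}, $\varphi$ is admissible. Conversely, for admissible $\varphi$ the operator $Q_\varphi$ is local and is preserved by all flows. Compatibility and the Jacobi identity follow from Proposition \ref{compat}.

On a line where only $u_i$ varies, $K_{ii}=0$ is a linear differential equation of second order for $\varphi_i$, by \eqref{Kii}. Hence a solution of $K(\varphi)=0$ is determined by the $2n$ values $\varphi_i,\varphi_i'$ at one point.
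\end{proof}

\begin{Rem}
The metric of $Q_\varphi$ is that of $P^\varphi$. So for admissible $\varphi$ the lowest term of $Q_\varphi$ is $P^\varphi$, and by (A) all flows are Hamiltonian with respect to $Q_\varphi$ wherever the $\varphi(u_i)$ do not vanish.
\end{Rem}

\subsection{Compatible triples}
In a deformation of a triple, the third operator is only assumed to be compatible with the first two. The next result shows that it shares their hierarchy.

\begin{Prop}\label{cocycle}
A homogeneous local bivector $N$ of degree at least $2$ which is compatible with the three operators of a regular triple is zero.
\end{Prop}
\begin{proof}
Take $h_1,h_2,h_3\in\mathcal C$ and put
$$
F_{rs}=\int\delta h_r\cdot N\delta h_s,\qquad X_r^\chi=P^\chi\delta h_r,\qquad\chi=1,\lambda,\varphi .
$$
The $\int h_r$ are in involution for each $P^\chi$. So evaluating $[P^\chi,N]=0$ on them gives
$$
X_1^\chi F_{23}+X_2^\chi F_{31}+X_3^\chi F_{12}=0,\qquad\chi=1,\lambda,\varphi .
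$$
The nine fields $X_r^\chi$ commute. By Cramer's rule, $\det(X_r^\chi)\,F_{23}=0$. We check that the determinant satisfies the hypotheses of Lemma \ref{inj} for generic $h_1,h_2,h_3$.

Put $v_i^\chi=w_i^\chi/H_i$, and regard it as a linear form in $h\in\mathcal C$. We must show, at a generic point, that neither $v_i^\chi-v_j^\chi$ nor $\partial_iv_i^\chi$ is the zero form, for any non-zero $\chi$ in the span of $1,\lambda,\varphi$. We use \eqref{w} and Lemma \ref{jets}(i).

Suppose that $v_i^\chi-v_j^\chi=0$. The coefficients of $\partial_i\psi_i$, $\partial_j\psi_j$ and $\psi_i$ give in turn $\chi(u_i)=\chi(u_j)=\chi'(u_i)=0$. Hence
$$
\varphi(u_j)-\varphi(u_i)-(u_j-u_i)\varphi'(u_i)=0 .
$$
This fails at a generic point, because the derivative of the left side in $u_i$ is $(u_i-u_j)\varphi''(u_i)$.

Suppose that $\partial_iv_i^\chi=0$. The coefficients of $\partial_i^2\psi_i$ and $\partial_i\psi_i$ give $\chi(u_i)=\chi'(u_i)=0$. So, up to a factor, $\chi$ is $\varphi$ minus its tangent line at $u_i$. The coefficient of $\psi_i$ then gives
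$$
0=\tfrac12\chi''(u_i)+\sum_k\chi(u_k)\beta_{ki}^2=\tfrac38\varphi''(u_i)+K_{ii}(\varphi).
$$
This also fails at a generic point, by regularity.

Lemma \ref{inj} now gives $F_{23}=0$ for generic $h_2,h_3$, and by bilinearity for all of them. Then $N\delta h_3=0$ by Lemma \ref{jets}(iii), and $N=0$ by Lemma \ref{jets}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $Y$ be a flow of $(P_1,P_2)$. Differentiating $[P_a,P_3]=0$, $a=1,2,3$, along $Y$, we see that the Lie derivative of $P_3$ is compatible with all three operators. Its lowest term has degree at least $2$, so it vanishes by Proposition \ref{cocycle}. Thus $P_3$ is preserved by the hierarchy. This is the only step that uses regularity. By Proposition \ref{compat}, $P_3$ is determined by $(P_1,P_2)$ and by its lowest term $P^\varphi$.

The operator $A=(P_3-Q_\varphi)P_1^{-1}$ satisfies \eqref{rec}. Its symbol is $O(p)$, hence zero by Proposition \ref{rigid}(i). Let $c_i\not\equiv0$. The off-diagonal entries of $P^1$ lie in $I$, so by Proposition \ref{rigid}(iii) the $(i,i)$ entry of
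$$
A_0P^1=P^\varphi-Q_\varphi^0
$$
lies in $I^3$. By \eqref{coef}, its coefficient of $\partial^{-1}$ is $K_{ii}(\varphi)H_i^{-2}u_{i,x}^2$. Hence $K_{ii}(\varphi)=0$. If all $c_i\not\equiv0$, then $\varphi$ is admissible by Theorem \ref{T3}.

Finally, let $\varphi$ be admissible and $(P_1,P_2)$ any deformation. Then $Q_\varphi$ is local by Proposition \ref{local}. By Proposition \ref{compat} it is Poisson and compatible with $P_1$ and $P_2$. Its lowest term is $P^\varphi$.
\end{proof}

\begin{Rem}
Some condition on $\varphi''$ is necessary in Proposition \ref{cocycle}. For $n=1$, the operator $\partial^3$ is compatible with $\partial$, with $u\partial+\frac12u_x$, and hence with $P^\varphi$ for every linear $\varphi$.
\end{Rem}

\section{Frobenius manifolds and examples}
\subsection{The value $\mu^2=1/4$}
We recall some formulas from \cite{Dub2D}. For a semisimple Frobenius manifold, the matrix $\Gamma=(\beta_{ij})$ is symmetric, and $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ for distinct $i,j,k$. The skew-symmetric matrix $V=[\Gamma,U]$ is invariant under translations and dilations of the $u_i$, and
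\begin{equation}\label{DE}
\partial_iV=[[\Gamma,E_i],V],\qquad V\Psi=\Psi\hat\mu .
\end{equation}
Here $E_i$ are the diagonal matrix units. The columns of the transition matrix $\Psi$ are the vectors $\psi$ of the flat coordinates $t_\alpha$ of the metric $\eta$. In our notation $B=\frac12-V$, so that
\begin{equation}\label{KV}
K(\lambda^2)=B^tB=\tfrac14-V^2 .
\end{equation}

\begin{Lemma}\label{half}
The function $\lambda^2$ is admissible if and only if $\hat\mu^2=1/4$.
\end{Lemma}
\begin{proof}
Necessity follows from \eqref{KV} and Proposition \ref{local}. For the converse, the computation leading to \eqref{tail} shows that the negative part of $P^\lambda(P^1)^{-1}P^\lambda$ is
$$
-\sum\eta^{\alpha\beta}Y_\alpha\partial^{-1}Y_\beta^t,\qquad Y_\alpha=P^\lambda\delta t_\alpha .
$$
For $h=t_\alpha$ we have $w=0$, so $w^\lambda=B^t\psi$ by \eqref{w}. These vectors are the columns of $B^t\Psi=\Psi(\frac12+\hat\mu)$. Since $\hat\mu$ is skew-symmetric with respect to $\eta$, the kernel of the negative part is
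$$
T(u,u')=\Psi(u)(\tfrac12+\hat\mu)\eta^{-1}(\tfrac12+\hat\mu)^t\Psi(u')^t=\Psi(u)(\tfrac14-\hat\mu^2)\eta^{-1}\Psi(u')^t .
$$
It vanishes when $\hat\mu^2=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\varphi=\lambda^2$ we have $K_{ii}=\frac14-\mu^2$ and $3\varphi''+8K_{ii}=8(1-\mu^2)$. So the triple is regular when $\mu^2\neq1$.

If $\mu^2=1/4$, statement (i) follows from Lemma \ref{half}, Theorem \ref{T4} and (B). In case (ii), Theorem \ref{T4} forces $c_i=0$ for all $i$. By (B), a Miura transformation reduces $(P_1,P_2)$ to $(P^1,P^\lambda)$. By uniqueness it then reduces $P_3$ to $P^{\lambda^2}$. If $P_3$ is assumed to be preserved by the hierarchy, regularity is not needed, and the same argument covers $\mu^2=1$.
\end{proof}

The Stokes matrix $S$ is \emph{indecomposable} if no permutation of the indices makes it block diagonal. Equivalently, the only diagonal matrices commuting with $S$ are the scalars.

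\begin{proof}[Proof of Theorem \ref{T2}]
By \cite{LWZ}, the Dubrovin--Zhang hierarchy is bi-hamiltonian with respect to a deformation with $c_i=1/24$. Its flows suffice to define $\mathcal H$, because a combination of those of levels $0$ and $1$ is generic. Indeed, the velocities of level $0$ span $\mathbb C^n$ at each point, and $\sum_j\partial_j$ maps the velocities of level $1$ to those of level $0$. Moreover, for $j\neq i$, $\partial_jv_i$ is a fixed multiple of $v_j-v_i$. So $v_i$ and $\partial_iv_i$ can be prescribed at a point.

Let $\mathcal K$ be the finite-dimensional space of solutions of $K(\varphi)=0$. By Theorem \ref{T3} and Lemma \ref{half}, it is enough to show that $\mathcal K$ is spanned by $1$ and $\lambda$, together with $\lambda^2$ when $V^2=1/4$.

Since $B$ is invariant under translations and dilations, $\mathcal K$ is preserved by $d/d\lambda$ and by $\lambda\,d/d\lambda$. The commutator of these operators is $d/d\lambda$, which is therefore nilpotent on $\mathcal K$. It follows that $\mathcal K$ is spanned by functions $a\lambda^d$, where $a$ is a constant $a_i$ on each disc $D_i$. If $a\lambda^d\in\mathcal K$, then $a\lambda^{d'}\in\mathcal K$ for all $d'\le d$. In particular $a\in\mathcal K$.

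We show that the $a_i$ are all equal. Put $A=\diag(a_i)$ and $\partial_a=\sum a_k\partial_k$. By \eqref{Kij}, the equations $K_{ij}(a)=0$ mean $\partial_a\Gamma=0$. Then $\partial_aV=[\Gamma,A]$, and \eqref{DE} gives $[\Gamma,A]=[[\Gamma,A],V]$. Also $[U,[\Gamma,A]]=[A,V]$. These two identities say that $\Pi(z)=A+z^{-1}[\Gamma,A]$ satisfies
$$
\frac{d\Pi}{dz}=\Big[U+\frac Vz,\,\Pi\Big].
$$
So $\Pi$ acts on the solutions of $d\Phi/dz=(U+V/z)\Phi$.

The matrix $S$ connects two solutions $\Phi_\pm=(1+O(1/z))e^{zU}$, defined in sectors of opening larger than $\pi$. We have $\Pi\Phi_\pm=\Phi_\pm A_\pm$ for constant matrices $A_\pm$, and $e^{zU}A_\pm e^{-zU}=A+O(1/z)$ in these sectors. This forces $A_\pm=A$. Hence $A$ commutes with $S$, and it is scalar.

Thus $\mathcal K$ is spanned by $1,\lambda,\dots,\lambda^d$ for some $d\geq1$. By \eqref{KV}, $d\ge2$ if and only if $V^2=1/4$. Suppose that $d\geq3$. Then $B$ is a projector, $B^t=1-B$, and
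$$
0=K(\lambda^3)=UB^tB+B^tBU+B^tUB=(1-B)UB .
$$
So $U$ preserves the image of $B$, which is therefore spanned by coordinate vectors. This image is isotropic, since $B^tB=0$, and so it is zero. This contradicts $B_{ii}=1/2$.
\end{proof}

In \cite{Rom}, condition \eqref{tri} is interpreted as the invariance of $V$ under fractional linear transformations of the canonical coordinates. For $\mu^2=1/4$ this symmetry persists in the presence of dispersion.

\begin{Cor}
Let $\hat\mu^2=1/4$, and let $(P_1,P_2)$ be the Dubrovin--Zhang pencil. For $ad-bc=1$, and wherever the $cu_i+d$ do not vanish, the operators
$$
\tilde P_1=(cR+d)^2P_1,\qquad\tilde P_2=(aR+b)(cR+d)P_1
$$
form a local semisimple pencil for the same hierarchy. Its canonical coordinates are $\tilde u_i=(au_i+b)/(cu_i+d)$, its matrix $V$ is the original one, and its central invariants are again $1/24$.
\end{Cor}
\begin{proof}
Both operators lie in $\mathcal H$. In the coordinates $\tilde u_i$ we have $\tilde H_i=(cu_i+d)H_i$. Hence $\tilde\beta_{ij}=(cu_i+d)(cu_j+d)\beta_{ij}$ and $\tilde V=V$. The roots \eqref{roots} become
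$$
\frac{a\lambda_i+b}{c\lambda_i+d}=\tilde u_i+3\tilde H_i^{-2}c_i\,p^2+\dots\qedhere
$$
\end{proof}

\subsection{Hurwitz spaces and Painlev\'e VI}
Consider the Hurwitz space of coverings of any genus whose poles are all simple. Its flat coordinates are periods of the quasi-momentum differential and of its product with the superpotential (\cite{Dub2D}, Lecture 5). They have two degrees, which differ by one, so $\hat\mu^2=1/4$. By Theorem \ref{T1}, \emph{the Dubrovin--Zhang hierarchies of all these spaces are tri-hamiltonian}. In dimension at least four, these are all the Hurwitz spaces satisfying \eqref{tri} (\cite{Rom}).

Admissibility depends only on the rotation coefficients. So the conclusion extends to every deformed pencil with the same $\beta_{ij}$, whether or not it has a flat unit. The Toda lattice and the hierarchies of \cite{LLQZ}, \cite{ZZL} come from rational superpotentials with two or three simple poles, and are examples of this kind.

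In dimension four, the tri-hamiltonian manifolds with spectrum $\pm\mu$ are described by the solutions of Painlev\'e VI$\mu$ (\cite{Rom}). The third bracket survives in higher genera exactly for $\mu=\pm1/2$, the case of the Picard and Chazy solutions (\cite{Maz}). The manifold obtained in \cite{Rom} from the $A_3$ singularity has $\mu=-1/4$, so its triple of brackets has no nontrivial deformation.

\subsection{Drinfeld--Sokolov hierarchies and projective spaces}
For the orbit space of an irreducible finite Coxeter group, the Stokes matrix is the triangular part of the Gram matrix of the simple roots, and the spectrum lies in the open interval $(-1/2,1/2)$ (\cite{DubP}). The Drinfeld--Sokolov pencil of a simple Lie algebra deforms the pencil of such an orbit space, with non-zero central invariants (\cite{DLZ2}). By Theorem \ref{T2}, \emph{the local Hamiltonian structures of a Drinfeld--Sokolov hierarchy are the linear combinations of the two classical ones}. For example, the dispersionless Boussinesq system has a third bracket (\cite{Nut}), which does not extend to the Boussinesq hierarchy.

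The quantum cohomology of $\mathbb P^N$ has spectrum $-N/2,\dots,N/2$. Its Stokes matrix consists of binomial coefficients (\cite{Guz}) and is indecomposable. So its hierarchy has $\dim\mathcal H=3$ for $N=1$, and $\dim\mathcal H=2$ for $N\geq2$.

\section*{Concluding remarks}
Two cases are not decided here. For $\mu^2=1$ the triple is not regular. Theorem \ref{T1} still excludes a nontrivial tri-hamiltonian hierarchy, but we do not exclude a deformed third bracket which is compatible with the first two without being preserved by their flows. For a general regular triple with non-admissible $\varphi$, we have not determined which deformations exist when some of the central invariants vanish and others do not. This case does not arise in Theorem \ref{T1}, where all the $K_{ii}$ are equal.

The third metric of \cite{Rom} is also defined without semisimplicity, and the kernel computed in Lemma \ref{half} still has the factor $\frac14-\hat\mu^2$. It would be interesting to know whether the same value of $\mu^2$ is selected in that setting.

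\end{document}
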